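\documentclass{amsart}
\usepackage{a4,amsmath,amssymb,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\KK{{\mathbb K}}
\newcommand\TT{{\mathbb T}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\QQ{{\mathbb Q}}
\newcommand\PP{{\mathbb P}}
\newcommand\one{\mathbf{1}}
\newcommand\KX{\mathcal{K}_X}
\newcommand\Cl{\operatorname{Cl}}
\newcommand\cone{\operatorname{cone}}
\newcommand\Spec{\operatorname{Spec}}

\begin{document}

\title{On smooth arrangement varieties of arbitrary complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the smooth projective arrangement varieties of Picard number two in every complexity, with no assumption on the position of the hyperplanes. For arbitrary Picard number, we prove sharp bounds on the dimension and on the number of Cox ring relations of a smooth Fano general arrangement variety. In particular, the Cox ring of any smooth Fano variety with a torus action of complexity one is defined by at most two trinomials.
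\end{abstract}

\maketitle

\section{Introduction}

This article concerns the classification of smooth projective varieties $X$ with an effective action of a torus $\TT$. The ground field $\KK$ is algebraically closed of characteristic zero, and the \emph{complexity} of the action is $c=\dim(X)-\dim(\TT)$. The least complexity of a torus action on $X$ is the \emph{true complexity} of $X$.

In Picard number two, the classification has so far proceeded one complexity at a time. Kleinschmidt~\cite{Kl} settled the toric case, and Fahrner, Hausen and Nicolussi~\cite{FHN} the rational varieties of complexity one. Hausen, Hische and Wrobel~\cite{HHW} introduced \emph{arrangement varieties}: here the maximal orbit quotient is a map $X\dashrightarrow\PP_c$ whose critical values form a union of hyperplanes. For hyperplanes in general position they speak of \emph{general} arrangement varieties, and in~\cite[Thm.~1.2]{HHW} they list the smooth projective ones of Picard number two and true complexity two. Hische and Wrobel~\cite[Thm.~4.4]{HW} showed that special arrangements give no new smooth projective varieties of Picard number at most two. In higher complexity, a classification is known for intrinsic quadrics~\cite{FH}.

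A typical example in complexity $c$ is the flag variety
$$
X \ = \ V(T_0U_0+\ldots+T_{c+1}U_{c+1}) \ \subseteq \ \PP_{c+1}\times\PP_{c+1},
$$
where the torus scales $T_i$ and $U_i$ by inverse factors. The monomials $T_iU_i$ define the quotient map onto a hyperplane $\PP_c\subseteq\PP_{c+1}$, and the critical values are cut out by the $c+2$ coordinate hyperplanes.

Our first result treats all complexities and all arrangements at once. We write $a=(a_1,a_2,\ldots)$ for a weakly decreasing tuple of integers, call $(a_1,\ldots,a_n)$ \emph{$e$-symmetric} if $a_i+a_{n+1-i}=e$ for all $i$, and set
$$
q_n \ := \ \sum_{1\le i\le (n+1)/2} U_iU_{n+1-i}.
$$

\begin{theorem}\label{thm:main}
Every non-toric smooth projective arrangement variety of Picard number two is isomorphic to exactly one variety $X$ of the following table, where $c\ge1$. The Cox ring of $X$ is generated by the variables occurring in the relations and, in Types~3 to~7, by further variables $S_1,\ldots,S_m$. All generators whose degree in $\Cl(X)=\ZZ^2$ is not listed have degree $(1,0)$.

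\begin{center}
\upshape\footnotesize
\setlength{\tabcolsep}{3pt}
\begin{tabular}{clllc}
\toprule
Type & Relations & Degrees & Conditions & $\dim(X)$\\
\midrule
1 & $T_1T_2W^2+q_n$ & $U_i\colon(a_i,1)$ & $n\in\{2c+1,2c+2\}$ & $n$\\
  & & $W\colon(-1,1)$ & $a$ is $0$-symmetric & \\
\midrule
2 & $T_0T_0'W+\sum_{i=1}^{c+1}T_iU_i$ & $U_i\colon(0,1)$ & & $2c+2$\\
  & & $W\colon(-1,1)$ & & \\
\midrule
3 & $\sum_{i=0}^{c+1}T_i^{l_i}U_i$ & $U_i\colon(-l_i,1)$ & $1\le l_0\le\ldots\le l_{c+1}$ & $2c+1+m$\\
  & & $S_j\colon(a_j,1)$ & $m\ge0$ & \\
\midrule
4 & $\sum_{i=1}^{p}T_iW_i^2+q_n$ & $U_i\colon(a_i,1)$ & $n=2(c+2-p)\ge2$ & $2c+1+m$\\
  & & $W_i\colon(0,1)$ & $p\ge1$, $m\ge0$, $p+m\ge2$ & \\
  & & & $a$ is $1$-symmetric & \\
\midrule
5 & $q_n$ & $U_i\colon(a_i,1)$ & $n\in\{2c+3,2c+4\}$, $m\ge2$ & $n+m-3$\\
  & & & $a$ is $e$-symmetric, $e\in\{0,1\}$ & \\
\midrule
6 & $q_n$ & $S_j\colon(a_j,1)$ & $n\in\{2c+3,2c+4\}$, $m\ge2$ & $n+m-3$\\
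  & & & $0=a_1>a_m$ & \\
\midrule
7 & $q_n$ & $U_i\colon(a_i,1)$ & $n\in\{2c+3,2c+4\}$, $m\ge1$ & $n+m-3$\\
  & & & $a=(1,0,\ldots,0,-1)$ & \\
\midrule
8 & $\sum_{i=0}^{c+2}T_iU_i$, & $U_i\colon(0,1)$ & $\lambda_i\in\KK$ pairwise distinct, & $2c+2$\\
  & $\sum_{i=0}^{c+2}\lambda_iT_iU_i$ & & $\{\lambda_i\}\subseteq\PP_1$ up to $\mathrm{PGL}(2)$ & \\
\bottomrule
\end{tabular}
\end{center}

\noindent
The semiample cone is $\cone((1,1),(0,1))$ in Type~7. In all other types it is $\cone((1,0),(\alpha,1))$, where $\alpha$ is maximal such that $(\alpha,1)$ is a generator degree. Conversely, all these data define smooth projective general arrangement varieties of Picard number two and true complexity~$c$.
\end{theorem}

For $c=2$, the eight types comprise, in this order, the numbers $\{1,3\}$, $\{2\}$, $\{4\}$, $\{5,6,7\}$, $\{9,12\}$, $\{10,13\}$, $\{8,11\}$, $\{14\}$ of~\cite[Thm.~1.2]{HHW}. The members with a single quadratic relation are those of~\cite{FH}, and Type~8 occurs among the examples of~\cite[Sec.~7]{HHW}. Our proof does not use the earlier lists.

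Corollary~\ref{cor:fano} determines the Fano and almost Fano members. It allows us to answer the question of~\cite[Rem.~9.4]{HHW} on \emph{duplication of free weights} in higher complexity. This operation, introduced in~\cite{FHN}, adjoins to the Cox ring a new variable having the degree of one of the $S_j$.

\begin{corollary}\label{cor:dup}
Let $m_c$ be the largest integer with $\binom{m_c}{2}\le 2c+1$. Every smooth Fano arrangement variety of Picard number two and true complexity $c\ge1$ arises by iterated duplication of free weights from a variety of Theorem~\ref{thm:main} of dimension at most $2c+1+m_c$. This bound is optimal.
\end{corollary}

Two features of the table stand out: the dimension is controlled by $c$ and $m$, and there are very few relations. We do not give lists in higher Picard number, but we determine exactly what remains of these two features for Fano varieties.

\begin{theorem}\label{thm:bounds}
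Let $X$ be a non-toric smooth Fano general arrangement variety of complexity $c$ and arbitrary Picard number. Let $m$ be the number of prime divisors of $X$ with infinite generic isotropy group.
\begin{enumerate}
\item[(i)] We have $\dim(X)\le 2c+1+\max(m,1)$.
\item[(ii)] The Cox ring of $X$ is defined by at most $c+2$ relations if $c$ is even, and by at most $c+1$ relations if $c$ is odd. Equivalently, the arrangement can be chosen to consist of at most $2c+3$, respectively $2c+2$, hyperplanes.
\end{enumerate}
The first bound is attained for all $c\ge1$ and $m\ge0$, the second for all $c\ge1$.
\end{theorem}

Both bounds fail without the Fano assumption, see Remark~\ref{rem:nonfano}. In Picard number one, Ghirlanda and Hausen~\cite{GH} recently obtained $\dim(X)\le2c+2$ for all smooth complete complex varieties other than projective spaces, with no hypothesis on the quotient.

A smooth Fano variety is rationally connected. If it carries a torus action of complexity one, then the quotient curve is $\PP_1$ and Theorem~\ref{thm:bounds} applies.

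\begin{corollary}
The Cox ring of a smooth Fano variety $X$ with a torus action of complexity one is defined by at most two trinomials. If $X$ is non-toric and $\dim(X)\ge5$, then at least $\dim(X)-3$ prime divisors of $X$ have infinite generic isotropy group.
\end{corollary}

\tableofcontents

\section{Background on arrangement varieties}

We fix the notation, recall the facts needed from~\cite{ADHL,HHW} and prove two simple lemmas.

Let $X$ be a projective arrangement variety in the sense of~\cite[Def.~6.1]{HHW}, with pairwise distinct hyperplanes $H_i=V(f_i)\subseteq\PP_c$, $i=0,\ldots,r$. Adding hyperplanes, we may assume that the $f_i$ span the space of linear forms. Set $k:=r-c$ and $K:=\Cl(X)$. By~\cite[Thm.~1.2]{HS}, see also~\cite[Sec.~6]{HHW} and~\cite[Sec.~2]{HW}, the Cox ring $R$ of $X$ is a complete intersection with generators $T_v$, $v\in V$, and $k$ relations. We write them as one vector equation
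$$
b_0T^{L_0}+\ldots+b_rT^{L_r} \ = \ 0, \qquad b_i\in\KK^k.
$$
The rows of $[b_0,\ldots,b_r]$ form a basis of the linear relations among the $f_i$, and $T^{L_i}/T^{L_j}$ is the pullback of $f_i/f_j$. The exponent vectors $L_i\in\ZZ^V_{\ge0}$ have pairwise disjoint non-empty supports $I_i$, the \emph{blocks}. We refer to the elements of $V$ as variables and write $l_v$ for the exponent of $v\in I_i$. The variables outside the blocks are \emph{free}; they correspond to the prime divisors with infinite generic isotropy group. Let $w_v\in K$ be the degree of $T_v$ and $Q\colon\ZZ^V\to K$ the degree map. All $T^{L_i}$ have the same degree $\mu$.

If $b_i\ne0$ and $T^{L_i}$ is linear, then we eliminate this variable and drop $H_i$. If $b_i=0$, then we regard the variables of $I_i$ as free, drop $H_i$ and lower $c$ by one. For non-toric $X$ we arrive at \emph{irredundant} data: $k,c\ge1$, all $b_i\neq0$, and every $T^{L_i}$ has total degree at least two. This is a minimal presentation of $R$, and we assume it from now on. For a non-toric general arrangement variety, any $k$ of the $b_i$ are linearly independent, so the second reduction never occurs. For $k=1$, irredundant data always describe a general arrangement.

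A subset $F\subseteq V$ is an \emph{$\bar X$-face} if it is the support of a point of $\bar X:=\Spec R\subseteq\KK^V$. Given an ample class $u$, an $\bar X$-face $F$ is an \emph{$X$-face} if $u$ lies in the relative interior of $\cone(w_v;\ v\in F)$. The \emph{order} of a block $I_i$ with respect to $F$ is $\sum_{v\in I_i\setminus F}l_v$. The block is \emph{simple} if its order is one and \emph{multiple} if its order is at least two. We call $F$ \emph{big} if all blocks have positive order. Finally, $\one:=(1,\ldots,1)\in\ZZ^V$.

\begin{remark}\label{rem:facts}
See~\cite[Chap.~3]{ADHL} and~\cite[Secs.~5, 6]{HHW}.
\begin{enumerate}
\item[(i)] The graded ring $R$ and the class $u$ determine $X$. The $w_v$ are non-zero in $K_\QQ$ and span a pointed cone, and $u$ lies in the cone spanned by any $|V|-1$ of them. The semiample cone is the intersection of the cones of the $X$-faces, and $-\KX=Q(\one)-k\mu$.
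\item[(ii)] $X$ is smooth if and only if, for every $X$-face $F$, the $w_v$ with $v\in F$ generate $K$ and the points of $\bar X$ with support $F$ are smooth.
\item[(iii)] Every big $F$ is an $\bar X$-face. By the Jacobian criterion, its points are smooth in $\bar X$ if and only if the $b_i$ of the simple blocks span $\KK^k$.
\item[(iv)] If at most one block has positive order, then $F$ is an $\bar X$-face. For a general arrangement, the non-big $\bar X$-faces are precisely the $F$ with at most $c$ blocks of positive order, and their points are smooth in $\bar X$.
\end{enumerate}
\end{remark}

\begin{remark}\label{rem:exist}
Conversely, take the relations of a general arrangement with at most one non-primitive $L_i$. Take non-zero degrees $w_v\in\ZZ^\rho$ in a pointed cone such that the $Q(L_i)$ coincide and $|V|-k-\rho>c$. Suppose that any $|V|-1$ of the $w_v$ generate $\ZZ^\rho$ and span a cone having $u$ in its interior. Then these data are the Cox ring and an ample class of a projective general arrangement variety of complexity $c$ and dimension $|V|-k-\rho$. Indeed, extend the $L_i-L_0$ to a basis of $\ker(Q)$ and apply~\cite[Constrs.~2.8, 6.13 and Rem.~5.7]{HHW}.
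\end{remark}

\begin{lemma}\label{lem:sat}
Let $X$ be smooth. Then $K$ is torsion free and $\Lambda:=\sum_i\ZZ(L_i-L_0)$ satisfies $\Lambda_\QQ\cap\ZZ^V=\Lambda$. In particular, the numbers $\gcd(L_i)$ are pairwise coprime.
\end{lemma}

\begin{proof}
The group $K$ is torsion free because $X$ is smooth, projective and rational. Let $e=\sum t_iL_i\in\ZZ^V$ with $t_i\in\QQ$ and $\sum t_i=0$. Then $Q(e)=0$, so $T^e$ is a rational function on $X$. A power of it is $\TT$-invariant, hence so is $T^e$. Thus it comes from a rational function on the quotient, with divisor $\sum t_iH_i$. This gives $t_i\in\ZZ$.
\end{proof}

\begin{lemma}\label{lem:true}
A non-toric smooth projective general arrangement variety of complexity $c$ has true complexity $c$.
\end{lemma}

\begin{proof}
The degree preserving automorphisms of $R$ form a linear algebraic group $G$, and $\mathrm{Aut}(X)^0=G^0/H$ for the torus $H=\Spec\KK[K]$, see~\cite[Sec.~4.2.4]{ADHL}. We have $\TT=H_0/H$ with the torus $H_0=\Spec\KK[\ZZ^V/\Lambda]$. So it suffices to show that $H_0$ is its own centralizer in $G$, and hence a maximal torus.

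A non-zero element $\sum t_iL_i\in\Lambda$ has some $t_i\le-1$. By irredundance, $T_v$ is therefore the only monomial of its $H_0$-weight. Thus any $g\in G$ centralizing $H_0$ acts diagonally. Any $c+2$ of the $T^{L_i}$ satisfy a linear relation which is unique up to scaling and involves all of them. Hence $g$ scales all $T^{L_i}$ by the same factor, which means $g\in H_0$.
\end{proof}

\section{Smooth arrangement varieties of Picard number two}

Here we prove Theorem~\ref{thm:main}. As in~\cite{FHN,HHW}, we use the position of the generator degrees relative to the ample cone. Instead of running through the possible block sizes, we sort the variables by a single property that does not depend on $c$.

Let $X$ be as in the theorem; then $K\cong\ZZ^2$. Choose an ample class $u$ such that the line $\QQ u$ contains neither $\mu$ nor any $w_v$. It splits $V$ into sets $V^-$ and $V^+$, each with at least two elements, where $V^+$ is on the side of $\mu$. By a \emph{monomial} we mean one of the $r+1\ge3$ monomials $T^{L_i}$. Each of them involves a variable of $V^+$. We write $v$ for $T_v$ and use letters as follows:
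\begin{itemize}
\item $x$ denotes an element of $V^-$,
\item $z$ denotes a variable forming a block on its own, so $z\in V^+$,
\item $y$ denotes any other element of $V^+$.
\end{itemize}
Write $[v,v']:=\det(w_v,w_{v'})$, and similarly with $\mu$ as an argument. Orient $K$ so that $[x,v]>0$ for $v\in V^+$. Then $d(x):=[x,\mu]\ge1$.

Call $x$ and $y$ \emph{linked} if $\{x,y\}$ is a block. Every $y$ is unlinked with some $x$. An unlinked pair is a big $X$-face, so Remark~\ref{rem:facts} gives
\begin{equation}\label{eq:pair}
[x,y]=1, \quad\text{and the $b_i$ of the blocks that are simple for $\{x,y\}$ span $\KK^k$.}
\end{equation}
These simple blocks have monomials $x^ay^bt$ with $a+b\ge1$ and a third variable $t$. We call $v$ \emph{regular} if there is a monomial $v^at$ with $a\ge1$ and $t\neq v$.

\begin{lemma}\label{lem:basic}
The following statements hold.
\begin{enumerate}
\item[(i)] There is at least one variable $y$.
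\item[(ii)] If $x^ay$ and $x'^{a'}y'$ are distinct monomials, then $w_x=w_{x'}$ and $d(x)=1$.
\item[(iii)] If $xy^b$ and $x'y'^{b'}$ are distinct monomials, then $w_y=w_{y'}$ and $[\mu,y]=1$.
\item[(iv)] If there is a monomial $yy'$, then $d(x)=2$ for all $x$.
\item[(v)] If $\mu$ is primitive, then there is no $z$. If $\mu$ is twice a primitive vector, then there is at most one $z$, and its monomial is $z^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (i) fails, then the monomials are $z_i^{a_i}$ with pairwise coprime $a_i\ge2$. As $\{x,z_1,\ldots,z_r\}$ is an $X$-face, the $\mu/a_i$ with $i\ge1$ generate $K\cap\QQ\mu$. This group contains $\mu/a_0$, so $a_0$ divides $a_1\cdots a_r$; a contradiction.

In (ii) we have $1=[x,y']=d(x)-a'[x,x']$, hence $[x,x']\ge0$. By symmetry $[x,x']=0$, so $d(x)=d(x')=1$ and $w_x=w_{x'}$. For (iii), argue likewise with $1=[x',y]=[\mu,y]-b'[y',y]$ and $[\mu,y]=[x,y]\ge1$. Assertion~(iv) follows from~\eqref{eq:pair}, and (v) from Lemma~\ref{lem:sat}.
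\end{proof}

\begin{proposition}\label{prop:k2}
If $k\ge2$, then $X$ is of Type~8.
\end{proposition}

\begin{proof}
There is an unlinked pair, and such a pair has at most two simple blocks. Thus $k=2$, and both members of any unlinked pair are regular. In particular every $y$ is regular. If $x,y$ are unlinked, then the monomial of $x$ contains some $y'\neq y$. Hence every $x$ belongs to an unlinked pair and is regular too.

So there are no free variables, and every $x$ lies in a monomial $xy$. By Lemma~\ref{lem:basic}~(ii), all $x$ have the same degree and $d(x)=1$. By (iv) and (v), all monomials are of the form $x_iy_i$. By~\eqref{eq:pair}, the $b_i$ are pairwise linearly independent. Changing the basis of $\KK^2$ and scaling the $x_i$, we achieve $b_i=(1,\lambda_i)$.
\end{proof}

\begin{proposition}\label{prop:k1}
If $k=1$, then $X$ is of one of the Types~1 to~7.
\end{proposition}

\begin{proof}
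Scale the variables so that all $b_i=1$. We distinguish three cases.

\smallskip\noindent
\emph{Case A: every $x$ is regular.} By Lemma~\ref{lem:basic}~(ii) we may assume $w_x=(1,0)$ for all $x$ and $\mu=(0,1)$. Then all $y$ have degree $(*,1)$. A monomial without an $x$ would give $d(x)\ge2$. Thus all monomials are of the form $x_i^{l_i}y_i$, and we obtain Type~3.

\smallskip\noindent
\emph{Case B: every $y$ is regular.} The monomials are of the forms $xy^b$, $yy'$, $z^a$, and the free variables lie in $V^-$. Let $p$ be the number of monomials $xy^b$.

Suppose first that there is no monomial $yy'$. Then $p\ge1$ by Lemma~\ref{lem:basic}~(i). If $p=1$, we have monomials $xy^b$, $z_1^{a_1}$, $z_2^{a_2}$. The $X$-face $\{x,z_1,z_2\}$ shows that $w_x$ generates $K/(K\cap\QQ\mu)\cong\ZZ$, where it equals $-bw_y$. So $b=1$. Now the $X$-face $\{x,y,z_i\}$ shows that $w_x,w_{z_i}$ generate $K$. Thus both $w_{z_i}$ are primitive and $a_1=a_2$, contradicting Lemma~\ref{lem:sat}. Hence $p\ge2$. By Lemma~\ref{lem:basic}~(iii), in suitable coordinates all $y$ have degree $(1,0)$ and $\mu=(0,1)$. There is no $z$, all $x$ have degree $(*,1)$, and we obtain Type~3.

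Now suppose that there is a monomial $yy'$, so $d(x)=2$ for all $x$. Assume that all $x$ have the same degree, say $(1,0)$. Then all $y$ have degree $(*,1)$, every monomial $xy^b$ has $b=2$, and a shear gives $\mu=(e,2)$ with $e\in\{0,1\}$. For $p=0$ this is Type~5, by Lemma~\ref{lem:basic}~(v). For $p\ge1$, the equation $\mu=w_x+2w_y$ gives $e=1$ and $w_y=(0,1)$. There is no $z$, and we obtain Type~4.

Assume instead that two $x$ have different degrees. These are linearly independent. By~\eqref{eq:pair}, all variables of the monomials $yy'$ share one degree, say $(0,1)$. Then $\mu=(0,2)$ and all $x$ have degree $(1,*)$. Lemma~\ref{lem:basic}~(iii) gives $p\le1$. For $p=0$, swapping the coordinates and shearing yields Type~6. For $p=1$, with monomial $x_0y_0^b$, the first coordinates show $b=1$. After a shear, $w_{x_0}=(1,1)$ and $w_{y_0}=(-1,1)$. Any other $x$ satisfies $[x,y_0]=1$, so it has degree $(1,0)$. This is Type~7.

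\smallskip\noindent
\emph{Case C: some $x$ and some $y$ are not regular.} By~\eqref{eq:pair}, any such $x,y$ occur together in a monomial $x^ay^b$ or $x^ay^bt$. So a single monomial $M$, with two or three variables, contains all non-regular $x$ and $y$. There are no free variables, and the other monomials are of the forms $xy$, $yy'$, $z^a$.

Suppose that $M$ contains only one variable $x_0$ of $V^-$. Let $a$ be its exponent and $b\ge2$ the total degree of $M$ in the other variables. Since $|V^-|\ge2$, there is a monomial $x_1y_1$. With $\delta:=[x_0,x_1]$ we obtain
$$
b \ \le \ d(x_0) \ = \ \delta+1, \qquad\qquad 1 \ \le \ d(x_1) \ = \ b-a\delta.
$$
This forces $a=1$, $\delta=b-1$ and $d(x_1)=1$. As $M$ contains a non-regular $y$, it has three variables $x_0,y_0,y_0'$. Applying~\eqref{eq:pair} to $\{x_0,y_0\}$ and $\{x_0,y_0'\}$ gives $M=x_0y_0y_0'$, so $\delta=1$. By Lemma~\ref{lem:basic}, the other monomials are $x_1y_1,\ldots,x_ry_r$ with $w_{x_1}=\ldots=w_{x_r}$. As $r\ge2$, every $y$ satisfies $[x_0,y]=[x_1,y]=1$, that is, $w_y=w_{x_1}-w_{x_0}$. In the basis $w_y,w_{x_1}$, this is Type~2.

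Suppose finally that $M$ contains two variables of $V^-$. Then~\eqref{eq:pair} gives $M=x_0x_0'y_0^b$. We may assume $w_{y_0}=(0,1)$. Then all $x$ have degree $(1,*)$ and $\mu=(2,*)$, and a shear gives $w_{x_0}=(1,0)$.

If there is a monomial $x_1y_1$, then $w_{y_1}=(1,*)$. From $[x_0,y_1]=[x_0',y_1]=1$ we get $w_{y_1}=(1,1)$ and $w_{x_0'}=(1,0)$. Hence $w_{x_1}=(1,b-1)$, and $0<[x_1,y_1]=2-b$ gives $b=1$. Now $d(x_0)=1$, so all monomials except $M$ are of the form $x_iy_i$, with the degrees just found. After a shear, this is Type~2.

Otherwise, Lemma~\ref{lem:basic}~(v) shows that there is a monomial $yy'$. Then $d(x_0)=b+[x_0,x_0']$ and $d(x_0')=b-[x_0,x_0']$ both equal two. So $b=2$ and $w_{x_0'}=(1,0)$. A shear gives $\mu=(0,2)$, and we obtain Type~1.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:k2} and~\ref{prop:k1}, every $X$ occurs in the table, with $u$ in the interior of the stated cone.

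Conversely, take data from the table and $u$ in the interior of the stated cone. Remark~\ref{rem:exist} provides a general arrangement variety $X$. Its $X$-faces are the $\bar X$-faces having degrees on both sides of $u$. Any two degrees on different sides form a basis of $\ZZ^2$, except for those of $U_1,U_n$ in Type~7. An $\bar X$-face containing $U_1,U_n$ contains a further $U_i$, of degree $(0,1)$. So the degrees of each $X$-face generate $\ZZ^2$.

In Types~1 to~7, vanishing of the gradient of the relation forces all variables on one side of $u$ to vanish. At a singular point of $\bar X$ in Type~8, we have $T_i=U_i=0$ for all but one $i$, and $T_iU_i=0$ for the remaining one, with the same conclusion. Thus $X$ is smooth. The two generators of the stated cone are the degrees of a big $X$-face, so this cone is the semiample cone. Lemma~\ref{lem:true} gives the true complexity.

It remains to recover the data from $X$. An isomorphism between two listed varieties induces an isomorphism of the minimal presentations of their Cox rings. It preserves $c$, $k$ and, for $k=1$, the rank of the quadratic part of the relation. The accompanying $\varphi\in\mathrm{GL}(2,\ZZ)$ respects $\mu$, the semiample cones and the generator degrees with their multiplicities.

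Type~8 is characterized by $k=2$, and the $\lambda_i$ correspond to the degenerate members of the pencil of relations. Any projective transformation of the $\lambda_i$ is realized by changing the basis of the pencil and scaling the variables. Type~7 is the only one where no extremal ray of the effective cone is semiample. Here $n-2$ is the multiplicity of $\mu/2$, and the dimension gives $m$.

In Types~1 to~6, the class $(1,0)$ spans a semiample extremal ray of the effective cone. A second one exists only in Type~3 with all $l_i$ and $-a_j$ equal to some $l$, and in Type~5 with $a=0$. The values of $|\det(\,\cdot\,,\mu)|$ on the two primitive ray generators are then $\{1,l\}$ and $\{2,0\}$, respectively. Together with the invariants above, they determine the data.

In all other cases $\varphi$ is a shear fixing $(1,0)$. The second coordinate of $\mu$ is $0$ in Type~6, it is $1$ in Types~2, 3, and it is $2$ in Types~1, 4, 5. Types~2 and~3 differ by the multiplicity of $(1,0)$. In Types~1, 4, 5, the quadratic part has rank $n$, and the number of generators of degree $(*,1)$ is $n+1$, $n+p$, $n$, respectively. Moreover, $\mu$ is primitive in Type~4 but not in Type~1. So the type is determined, and the normalizations of the table force $\varphi=\mathrm{id}$. All parameters can now be read off from the degrees, once we know the $l_i$ in Type~3. There the relation is a linear form in the $U_i,S_j$ over $\KK[T_0,\ldots,T_{c+1}]$, and the $l_i$ are the degrees of the minimal generators of its ideal of coefficients.
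\end{proof}

\section{The Fano and almost Fano members}

We evaluate the anticanonical class on the list and prove Corollary~\ref{cor:dup}. Following~\cite{HHW}, we call $X$ \emph{truly almost Fano} if $-\KX$ is semiample but not ample.

\begin{corollary}\label{cor:fano}
The Fano varieties in Theorem~\ref{thm:main} are as follows.
\begin{center}
\upshape\small
\begin{tabular}{cll}
\toprule
Type & $-\KX$ & Fano if and only if\\
\midrule
1 & $(1,\,n-1)$ & $a=0$\\
2, 8 & $(c+1,\,c+1)$ & always\\
3 & $(c+2-\sum l_i+\sum a_j,\,c+1+m)$ & $l_0+\sum_{i\ge1}(l_i+\alpha)+\sum(\alpha-a_j)<c+2$\\
4 & $(c+1+m,\,p+n-2)$ & $(p+n-2)a_1<c+1+m$\\
5 & $(m+e(n-2)/2,\,n-2)$ & $(n-2)(a_1-a_n)<2m$\\
6 & $(n-2+\sum a_j,\,m)$ & $-\sum a_j<n-2$\\
7 & $(m,\,n-2)$ & $m<n-2$\\
\bottomrule
\end{tabular}
\end{center}
The truly almost Fano varieties are those of Types~3 to~7 with equality in place of the strict inequality.
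\end{corollary}

\begin{proof}
Compare $-\KX=Q(\one)-k\mu$ with the semiample cone.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dup}]
Note that $m_c\ge3$. Types~1, 2, 8 have dimension at most $2c+2$, and the others at most $2c+1+m$. Removing repeated free weights, we reach a listed variety with $m\le2$ in Types~4, 5, 7, and one with pairwise distinct $a_j$ in Types~3, 6. In the last two types, the Fano condition gives $\sum(\alpha-a_j)\le2c+1$ with non-negative summands. So there are at most $m_c$ distinct $a_j$.

Type~6 with $n=2c+4$ and $a=(0,-1,\ldots,1-m_c)$ is Fano of dimension $2c+1+m_c$. Duplication turns listed data into listed data with a repeated free weight. By the uniqueness in Theorem~\ref{thm:main}, this variety is not obtained in that way.
\end{proof}

The starting varieties have bounded dimension, but they cannot be taken from a finite set. Indeed, in Type~5 duplication does not change $a$, and every $a$ gives a Fano variety for large $m$.

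\section{The anticanonical polytope}

We set up the tools for Theorem~\ref{thm:bounds} and prove its first part. From now on, $X$ is a non-toric smooth Fano general arrangement variety of any Picard number. We work with the polytope
$$
\Pi \ := \ \{p\in\QQ^V_{\ge0};\ Q(p)=-\KX\}.
$$
Selecting a good vertex and counting the facets at lattice distance one from it is familiar from toric Fano varieties, see Casagrande~\cite{Ca} and {\O}bro~\cite{Ob}. In our situation, smoothness controls only a part of the boundary of $\Pi$.

The \emph{zeros} of $p\in\QQ^V_{\ge0}$ are the $v$ with $p_v=0$. The terms big, simple and multiple refer to the support of $p$. For $p\in\Pi$, this support is an $X$-face as soon as it is an $\bar X$-face. By Remark~\ref{rem:facts}, its degrees then generate $K$. Moreover, a big point of $\Pi$ has at least $k$ simple blocks, and hence at most $c+1$ multiple ones.

\begin{construction}\label{con:edges}
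Let $p$ be a big vertex of $\Pi$ and $N$ its set of zeros. The $w_t$ with $t\notin N$ are linearly independent and generate $K$. Hence $p$ is integral, and there is a unique $\eta\in\ZZ^V$ vanishing on $N$ with $Q(\eta)=\mu$. For $v\in N$, let $e^v\in\ker(Q)\subseteq\ZZ^V$ be the vector with $e^v_v=1$ that vanishes on $N\setminus\{v\}$. The $e^v$ are the edge directions at $p$. Comparing degrees and $N$-coordinates gives, for every $i$,
\begin{equation}\label{eq:id}
L_i \ = \ \eta+\sum_{v\in N\cap I_i}l_ve^v,
\qquad\qquad
\one \ = \ p+k\eta+\sum_{v\in N}e^v.
\end{equation}

Call $v\in N$ \emph{movable} if it is free or its block has a further zero. Then the edge ends in a big vertex $p+\lambda e^v$, whose support again gives a basis of $K$. Consequently $\lambda\in\ZZ_{\ge1}$, there is exactly one new zero $t$, and $e^v_t=-1$. At the new vertex, the edge direction belonging to $v'\in N\setminus\{v\}$ is
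\begin{equation}\label{eq:pivot}
e^{v'}+e^{v'}_te^v.
\end{equation}
We say that a movable $v$ \emph{kills} $t$ if $p_t=1$ and $e^v_t<0$. Then $\lambda=1$, $e^v_t=-1$ and $t$ is the new zero. In particular, $v$ kills at most one variable. Finally, $t$ is \emph{low} if $p_t=1$ and $t$ lies in a simple block.
\end{construction}

\begin{lemma}\label{lem:kill}
If $t$ is low and $\eta_t>0$, then every block with at least two zeros contains a zero killing $t$.
\end{lemma}

\begin{proof}
Such a block $I_i$ does not contain $t$, so $\sum_{v\in N\cap I_i}l_ve^v_t=-\eta_t<0$.
\end{proof}

\begin{lemma}\label{lem:min}
Let $h=h_0+\ldots+h_r$, where $h_i$ is a linear form in the coordinates of $I_i$ with $h_i(L_i)=2$. Then $\min_\Pi h\le h(\one)-2k$, and one of the following holds.
\begin{enumerate}
\item[(a)] The minimum is attained at a big vertex $p$. There $h(e^v)\ge0$ for all $v\in N$, and with $\theta:=2-h(\eta)$ we have, for every $i$,
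$$
\theta=\sum_{v\in N\cap I_i}l_vh(e^v),
\qquad
h(\one)-2k-h(p)=\sum_{v\in N}h(e^v)-k\theta.
$$
\item[(b)] There is $z\in\ZZ^V_{\ge0}$, all of whose blocks are simple, with $h(z)<h(\one)-2k$.
\end{enumerate}
\end{lemma}

\begin{proof}
If the minimum is attained at a big point, then it is attained at a big vertex. The formulas of (a) follow from~\eqref{eq:id}. They give the estimate, since each of the at least $k$ simple blocks contributes $\theta$ to the last sum.

Suppose that no minimizer is big. As $h$ vanishes on $\Lambda$, it is minimal on the preimage $\Phi\subseteq\Pi$ of some vertex of the image of $\Pi$ in $\QQ^V/\Lambda_\QQ$. This face has the form
$$
\Phi \ = \ \Bigl\{z+\sum t_iL_i;\ t_i\ge0,\ \sum t_i=\tau\Bigr\}
$$
with a big $z\in\QQ^V_{\ge0}$ and $\tau>0$. The zeros of a relative interior point of $\Phi$ are precisely the free zeros of $z$; call this set $N_0$. Hence every element of $\ker(Q)_\QQ$ vanishing on $N_0$ lies in the direction space $\Lambda_\QQ$ of $\Phi$. Moreover, the segment from such a point to $\one-kL_0$ starts inside $\Pi$. Thus $h(\one)-2k\ge\min_\Pi h=h(z)+2\tau$.

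Fix $j$ and take $q\in\Phi$ with $t_j=0$ and all other $t_i>0$. The degrees of its support generate $K$. So, for a zero $v\in I_j$ of $z$, there is an integral $e\in\ker(Q)$ with $e_v=1$ that vanishes at the other zeros of $q$. By Lemma~\ref{lem:sat} we have $e\in\Lambda$, so on $I_j$ it is an integral multiple of $L_j$. Hence $v$ is the only zero of $z$ in $I_j$, and $l_v=1$. Thus all blocks of $z$ are simple.

Likewise, there is an integral $q'$ of degree $-\KX$ vanishing on $N_0$. Then $q'-q\in\Lambda_\QQ$, so $q'=z+\sum t_i'L_i$. Each $t_i'$ is a coordinate of $q'$. Therefore $z$ is integral.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}~(i)]
Type~2 attains the bound for $m=0$, and Type~3 with $l_i=1$, $a_j=-1$ attains it for $m\ge1$. Suppose that $\dim(X)\ge2c+2+\max(m,1)$. We construct a big point of $\Pi$ with $c+2$ multiple blocks, which is impossible.

If $m\ge1$, fix a free variable $s$. The group $\ker(Q)/\Lambda$ has rank $\dim(X)-c$. So there is a sublattice $M\subseteq\ker(Q)$ of rank $c+3$ with $M\cap\Lambda=0$ on which all free coordinates other than $s$ vanish. We claim that there is $0\ne x\in M$ with non-negative free coordinates such that, for each $i\le c+1$ with $|I_i|\ge2$, the minimum of $x_v/l_v$ over $v\in I_i$ is attained at least twice.

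This is the usual balancing argument of tropical geometry. Let $l$ be a common multiple of the $l_v$, and let $\chi_v$ be the character $x\mapsto lx_v/l_v$ of the torus $M\otimes\KK^*$. For each $i$ in question, choose $\gamma_v\in\KK^*$, $v\in I_i$, with sum zero. The at most $c+2$ functions $\sum_{v\in I_i}\gamma_v\chi_v$ vanish at the neutral element, hence along an irreducible curve. Each point of the smooth projective model of this curve defines an element of $M$, via the vanishing orders of the characters. All these elements satisfy the condition on the minima. They are not all zero, and they add up to zero. So a non-zero one has $x_s\ge0$, which proves the claim.

For $\lambda\in\QQ_{\ge0}$ set
$$
t_i(\lambda):=\min_{v\in I_i}\frac{1+\lambda x_v}{l_v},
\qquad
t(\lambda):=\sum_{i=0}^r t_i(\lambda),
\qquad
z(\lambda):=\one+\lambda x-\sum_{i=0}^r t_i(\lambda)L_i.
$$
Then $z(\lambda)$ is non-negative and big. Apply Lemma~\ref{lem:min} to $h_i(q)=2q_v/l_v$, where $v\in I_i$ has maximal exponent. As $h\ge0$ on $\Pi$, this gives $t(0)\ge k$. Whenever $t(\lambda)\ge k$, the point $z(\lambda)+(t(\lambda)-k)L_0$ lies in $\Pi$, and it is congruent to $\one-kL_0+\lambda x$ modulo $\Lambda_\QQ$. Since $\Pi$ is bounded, this cannot hold for all $\lambda$. So $t(\lambda)=k$ for some $\lambda$, and then $z(\lambda)\in\Pi$.

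Suppose that a block $I_i$ with $i\le c+1$ is simple for $z(\lambda)$, with zero $v$. Then $l_v=1$ and $|I_i|\ge2$. For all other $v'\in I_i$ we get
$$
1+\lambda x_v \ < \ \frac{1+\lambda x_{v'}}{l_{v'}} \ \le \ 1+\lambda\frac{x_{v'}}{l_{v'}},
$$
contrary to the choice of $x$. Hence $I_0,\ldots,I_{c+1}$ are multiple.
\end{proof}

\section{The number of relations}

We prove Theorem~\ref{thm:bounds}~(ii). Proposition~\ref{prop:bound} shows $k\le c+2$, Proposition~\ref{prop:even} excludes equality for odd $c$, and Example~\ref{ex:sharp} gives sharpness. We call a big vertex of $\Pi$ \emph{tight} if it has exactly $k$ simple blocks and some block has at least two zeros.

\begin{lemma}\label{lem:tight}
At a tight vertex, no free zero kills a low variable, every low $t$ satisfies $\eta_t>0$, and there are at most two low variables. If there are two, then every block with at least two zeros has exactly two, both of exponent one.
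\end{lemma}

\begin{proof}
Let $t$ be low. If $v$ kills $t$, then the block of $t$ is multiple at $p+e^v$. As this vertex has at least $k$ simple blocks, $v$ lies in a block that becomes simple. So this block has exactly two zeros $v,v'$ at $p$, and $l_{v'}=1$.

Let $N'$ be the set of zeros outside the simple blocks. Subtract the first identity of~\eqref{eq:id}, for each simple block, from the second. For any $t\notin N$ in a simple block, we obtain
\begin{equation}\label{eq:tight}
\sum_{v\in N'}e^v_t \ = \ 1-l_t-p_t.
\end{equation}
For low $t$, the right hand side is negative, while the free zeros contribute non-negatively. So the zeros of some multiple block contribute a negative sum. If this block has a single zero $v$, then $\eta_t=-l_ve^v_t>0$. Otherwise it has zeros $v,v'$ as above with $e^v_t=-1$ and $e^{v'}_t\le0$, and $\eta_t=l_v-e^{v'}_t>0$. The remaining assertions follow from Lemma~\ref{lem:kill} and the first paragraph.
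\end{proof}

\begin{proposition}\label{prop:bound}
Suppose $k\ge c+2$. Then $k=c+2$. Moreover, there are a tight vertex $p$ and a set $J\subseteq V\setminus N$, consisting of one variable from each simple block, such that $\sum_{t\in J}p_t\le2k-2$.
\end{proposition}

\begin{proof}
Call a block \emph{squarefree} if all its exponents equal one, and let $\nu$ be the number of the other blocks. For a non-squarefree block, set $h_i(q):=2q_v/l_v$ with a fixed $v\in I_i$ satisfying $l_v\ge2$. For a squarefree block, set $h_i(q):=q_v+q_{v'}$ with distinct $v,v'\in I_i$. Choose these pairs so that $\min_\Pi h$ is as small as possible.

For a big $q\in\ZZ^V_{\ge0}$, the summands $h_i(\one-q)$ of $D(q):=h(\one-q)$ have the following upper bounds:
$$
\begin{array}{l|cc}
 & \text{simple} & \text{multiple}\\ \hline
\text{squarefree} & 1 & 2\\
\text{not squarefree} & 0 & 1
\end{array}
$$
If a simple block has $h_i(\one-q)>0$, then it is squarefree and the chosen pair has the values $0,1$. We call the variable of value one \emph{critical}.

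\smallskip\noindent
\emph{Step 1: the starting vertex.} We have $2k>r+1$, so alternative~(b) of Lemma~\ref{lem:min} is excluded. Let $p$ be as in~(a). Since $D(p)\ge2k>r+1$, there is a squarefree multiple block, say $I_0$. There are $k+c+1-\nu$ squarefree blocks and at most $c+1$ multiple ones. Thus (a) and the table give
\begin{equation}\label{eq:D}
2k+(c+1-\nu)\theta \ \le \ D(p) \ \le \ k+2(c+1)-\nu.
\end{equation}
From $D(p)\ge2k$ we infer $\nu\le c$.

We claim that $I_0$ has exactly two zeros. By the choice of $h$, the pair $v,v'$ chosen in $I_0$ consists of zeros. Suppose that there is a third zero. Substituting it for $v$ gives a form $h'$ with $h'(p)=h(p)$. Again by the choice of $h$, the vertex $p$ minimizes $h'$. Hence $0\le h'(e^v)=h(e^v)-1$, and likewise $h(e^{v'})\ge1$. So $\theta\ge2$, and~\eqref{eq:D} gives $k\le\nu$; a contradiction.

\smallskip\noindent
\emph{Step 2: moving the vertex.} Fix one zero $v_i$ in each non-squarefree block. Let $E$ be the set of all zeros that are different from the $v_i$ and lie in no squarefree block. These zeros are movable. With $p^*:=p+\sum_{v\in E}e^v$ we have
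\begin{equation}\label{eq:inv}
h(e^v)\ge0 \ \text{ for all } v\in E,
\qquad\qquad
h(p^*)\le h(\one)-2k.
\end{equation}
Indeed, (a) gives $h(\one)-2k-h(p^*)\ge(c+1-\nu)\theta\ge0$.

Suppose that a critical $t$ has $p^*_t\le0$. Then some $v\in E$ kills $t$. Take one with $h(e^v)$ minimal and replace $p$ by $p+e^v$. This replaces $E$ by $E\setminus\{v\}$ and, by~\eqref{eq:pivot}, $p^*$ by $p^*+p^*_te^v$. So the second condition of~\eqref{eq:inv} persists. The first persists by~\eqref{eq:pivot} and the choice of $v$, because $e^{v'}_t\ge-1$ for $v'\in E$. The block $I_0$ keeps exactly two zeros.

After finitely many such moves, every critical $t$ has $p^*_t>0$. By~\eqref{eq:inv}, we still have $D(p)\ge2k$.

\smallskip\noindent
\emph{Step 3: counting.} For a critical $t$, the identities~\eqref{eq:id} give
$$
0 \ < \ p^*_t \ = \ (c+1-\nu)\eta_t-\sum_i e^{v_i}_t,
$$
where $i$ runs through the non-squarefree blocks. By Lemma~\ref{lem:kill}, applied to $I_0$, at most two critical $t$ have $\eta_t>0$. If $\eta_t\le0$, then $e^{v_i}_t<0$ for some $i$. Here $v_i$ is not the only zero of $I_i$, as otherwise $l_{v_i}e^{v_i}_t=-\eta_t\ge0$. So $I_i$ is multiple and $v_i$ kills $t$.

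Let $j'$ and $j''$ be the numbers of squarefree and non-squarefree multiple blocks. We have shown that there are at most $2+j''$ critical variables. Hence
$$
2k \ \le \ D(p) \ \le \ 2j'+j''+(2+j'') \ \le \ 2(c+1)+2.
$$
Thus $k=c+2$ and equality holds throughout. So $p$ is tight, at least two simple blocks contain a critical variable, and the simple blocks without one satisfy $h_i(p)=h_i(\one)$. Each of the latter contains a variable of value one or two. This provides $J$.
\end{proof}

\begin{proposition}\label{prop:even}
If $k=c+2$, then $c$ is even.
\end{proposition}

\begin{proof}
Let $p$ and $J$ be any pair as in Proposition~\ref{prop:bound}. Write $G(q):=\sum_{t\in J}q_t$, let $\bar q\in\QQ^J$ be the restriction of $q$, and let $\varepsilon_t\in\ZZ^J$ be the canonical basis vectors.

\smallskip\noindent
\emph{Step 1: the local structure.} By Lemma~\ref{lem:tight}, $J$ contains exactly two low variables $a,b$, and $p_g=2$ for the other $g\in J$. Take a block with two zeros $v,v'$, named so that $v$ kills $a$ and $v'$ kills $b$. Then $e^v_b\ge0$ and $0<\eta_b=1-e^v_b$, so $e^v_b=0$. The vertex $p+e^v$ is tight, with low variables $v$ and $b$. Hence $e^v_g\ge0$ for $g\in J\setminus\{a,b\}$. Thus $G(e^v)\ge-1$, with equality only if $\bar e^v=-\varepsilon_a$. The same applies to $v'$, and~\eqref{eq:id} gives $G(\eta)\le2$.

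Along the edge of a free zero $s$, no block loses a zero. So the end point has the same $k$ simple blocks and is tight. By Lemma~\ref{lem:tight}, we have $G\ge2k-2$ there, that is, $G(e^s)\ge0$. Summing~\eqref{eq:tight} over $J$, we obtain
$$
2(c+1) \ = \ G(p) \ \le \ \sum_{t\in J}(p_t+l_t-1) \ = \ -\sum_{v\in N'}G(e^v).
$$
Each of the $c+1$ multiple blocks contributes $G(\eta)$ to the right hand side if it has two zeros, and $G(\eta)/l_v\le1$ if it has a single zero $v$. So all estimates are equalities. This means that all multiple blocks have two zeros, $l_t=1$ for $t\in J$, and
$$
\bar e^v=-\varepsilon_a, \qquad \bar e^{v'}=-\varepsilon_b, \qquad G(e^s)=0 \ \text{ for all free } s\in N.
$$
With sums over the free zeros, \eqref{eq:tight} becomes
\begin{equation}\label{eq:count}
\sum_s e^s_a=c, \qquad\qquad \sum_s e^s_g=-2 \ \text{ for } g\in J\setminus\{a,b\}.
\end{equation}

\smallskip\noindent
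\emph{Step 2: the free edges.} Fix one multiple block, with zeros $v,v'$ as above. Let $s$ be a free zero, $p+\lambda e^s$ the end point of its edge and $s'$ the new zero. As $G(e^s)=0$, Step~1 applies to this vertex with the same $J$. Let $a',b'$ be the variables killed there by $v,v'$. Using~\eqref{eq:pivot}, we get
$$
\varepsilon_a-\varepsilon_{a'}=e^v_{s'}\bar e^s,
\qquad
\varepsilon_b-\varepsilon_{b'}=e^{v'}_{s'}\bar e^s,
\qquad
\lambda\bar e^s=\varepsilon_a+\varepsilon_b-\varepsilon_{a'}-\varepsilon_{b'}.
$$
If $a'\neq a$ and $b'\ne b$, then the first two equations force $a'=b$ and $b'=a$. The third then gives $\bar e^s=0$, contradicting the first. So either $\bar e^s=0$, or $\lambda=1$ and there is $g\in J\setminus\{a,b\}$ such that one of the following holds:
$$
\begin{array}{lll}
\text{(A)} & \bar e^s=\varepsilon_a-\varepsilon_g, & (e^v_{s'},e^{v'}_{s'})=(1,0),\\[2pt]
\text{(B)} & \bar e^s=\varepsilon_b-\varepsilon_g, & (e^v_{s'},e^{v'}_{s'})=(0,1).
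\end{array}
$$

By~\eqref{eq:count}, exactly $c$ free zeros are of kind~(A), and each $g$ occurs for exactly two free zeros. Suppose that $c$ is odd. Then some $g$ occurs for an $s_1$ of kind~(A) and an $s_2$ of kind~(B). Let $s'$ be the new zero of $p+e^{s_1}$; note that $p_{s'}=1$. At $p+e^{s_1}$ the variable $g$ is low, and the edge direction of $s_2$ has $g$-coordinate $-1-e^{s_2}_{s'}$. By Lemma~\ref{lem:tight}, this number is non-negative. So $s_2$ kills $s'$ at $p$. Now $(e^v_{s'},e^{v'}_{s'})$ equals both $(1,0)$ and $(0,1)$; a contradiction.
\end{proof}

\begin{example}\label{ex:sharp}
Let $k:=c+2$ for even $c$ and $k:=c+1$ for odd $c$, and set $r:=c+k$. Take a general arrangement of $r+1$ hyperplanes in $\PP_c$, the monomials $T_iU_i$ and free variables $A_i,A_i',B_i,B_i'$ for $i=0,\ldots,r$. Let $K$ have the basis $\xi,\zeta,\alpha_i,\beta_i$ and set
\begin{gather*}
\deg(T_i)=\xi+\alpha_i-\beta_i, \qquad \deg(U_i)=\zeta-\alpha_i+\beta_i,\\
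\deg(A_i)=\deg(A_i')=\alpha_i, \qquad \deg(B_i)=\deg(B_i')=\beta_i.
\end{gather*}
For odd $c$, add basis vectors $\gamma,\delta$ and free variables $C,C',D,D'$ of degrees $\xi+\gamma$, $\gamma$, $\zeta+\delta$, $\delta$. Put $u:=Q(\one)-k\mu$. We denote coordinates by the names of the variables and set $d_i:=T_i-U_i$. The polytope $\Pi$ of non-negative vectors of degree $u$ is given by $A_i+A_i'=2-d_i$ and $B_i+B_i'=2+d_i$, together with
$$
\begin{array}{ll}
\sum T_i=\sum U_i=c+1, & c \text{ even},\\[2pt]
C+\sum T_i=D+\sum U_i=c+2, \quad C+C'=D+D'=2, & c \text{ odd}.
\end{array}
$$
Let $p\in\Pi$ and let $K'\subseteq K$ be generated by the degrees of its support. We have $|d_i|\le2$, and $|d_i|<2$ implies $\alpha_i,\beta_i\in K'$. If $d_i=2$, then $\beta_i$ and $\xi+\alpha_i$ lie in $K'$, and similarly for $d_i=-2$. For odd $c$, one of $\gamma,\xi+\gamma$ and one of $\delta,\zeta+\delta$ lie in $K'$. So $K'=K$ as soon as $\xi,\zeta\in K'$.

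Suppose that at most $c$ blocks contain zeros. Then at least $c+2$ blocks contain none. Since $\sum(T_i+U_i)\le2c+4$, one of these has $T_i+U_i\le2$, hence $|d_i|<2$. This gives $\xi,\zeta\in K'$.

Suppose that $p$ is big, so that all $T_i\le2$. If $c$ is odd and $0<C<2$, then $\xi\in K'$. In all other cases $\sum T_i$ is an odd integer. Then $0<T_i=d_i<2$ for some $i$, and again $\xi\in K'$. Moreover $\sum T_i\ge k-1$ and $k$ is even, so at least $k/2$ of the $T_i$ are positive. The same applies to $\zeta$ and the $U_i$. Thus $K'=K$, and at least $k$ blocks are simple.

Finally, each variable is the only zero of some point of $\Pi$; such a point exists with all $T_i,U_i<1$. By Remarks~\ref{rem:exist} and~\ref{rem:facts}, the data define a smooth general arrangement variety of complexity $c$ with ample anticanonical class $u$. The data are irredundant, so its Cox ring needs $k$ relations. This completes the proof of Theorem~\ref{thm:bounds}.
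\end{example}

\begin{remark}\label{rem:nonfano}
Neither bound holds for all smooth projective general arrangement varieties. Blowing up fixed points in many orbit closures of $\PP_1\times\PP_1$, with $\KK^*$ acting on one factor, gives surfaces with arbitrarily many relations. For the dimension, take $n\ge2$ and the relation
$$
T_1U_1+T_2U_2+Z_1\cdots Z_nW,
$$
where $T_i$, $Z_j$, $U_i$, $W$ have the degrees $(1,0,0)$, $(0,1,0)$, $(-1,0,1)$, $(0,-n,1)$, and $u=(1,1,1)$. This defines a $\PP_1$-bundle over $\PP_1\times\PP_{n-1}$ of dimension $n+1$ with $c=1$ and $m=0$.
\end{remark}

\end{document}
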